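\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bb}{\mathbf b}
\newcommand{\Sch}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Eigenvalues of the Helson operator associated with Mertens' identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral operator on $L^2(0,1)$ with the kernel $\frac12+\lfloor\frac1{xy}\rfloor-\frac1{xy}$ arises from an identity of Mertens for the M\"obius function. N.~Watt proved that its singular values are $O(n^{-1}(\log n)^{3/2})$ and conjectured that they are asymptotic to a positive multiple of $n^{-1}(\log n)^{3/2}$. We disprove this conjecture and find the true order: both the positive and the negative eigenvalues are of size $n^{-1}(\log n)^{5/4}$. The exponent comes from the value distribution of the Riemann zeta function, and the result is unconditional. We also show that the spectrum is symmetric up to a very small error, and prove Watt's conjectured trace formula when the positive and negative eigenvalues are summed in pairs.
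\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: Mertens' identity and Watt's kernel}
Let $\mu$ be the M\"obius function. An identity found by Mertens in 1897 reads
$$
\sum_{j\le N^2}\mu(j)=2\sum_{j\le N}\mu(j)-\sum_{j,k\le N}\mu(j)\mu(k)\Bigl\lfloor\frac{N^2}{jk}\Bigr\rfloor .
$$
The entries of the matrix in the last sum depend only on $jk$, so it is a finite \emph{Helson matrix}. Its spectrum was studied by Huxley and Watt \cite{HW}. After subtracting a matrix of rank two, one is left with
$$
Z_N=\{K(j/N,k/N)\}_{j,k=1}^N,\qquad K(x,y)=\frac12+\Bigl\lfloor\frac1{xy}\Bigr\rfloor-\frac1{xy}.
$$
Let $\bK$ be the self-adjoint Hilbert--Schmidt operator on $L^2(0,1)$ with the kernel $K$. We write $\lambda_n^+(A)$ and $-\lambda_n^-(A)$ for the positive and negative eigenvalues of a compact self-adjoint operator $A$, and $s_n(A)$ for its singular values. Each sequence is arranged by decreasing modulus, with multiplicities.

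\begin{theoremA}\cite{W1,W2}
The operator $\bK$ has infinitely many eigenvalues of each sign. Moreover, $\sum_n s_n(\bK)=\infty$, and $s_n(\bK)<n^{-1}(\log n)^{3/2}$ for all large $n$.
\end{theoremA}

Watt works with the reciprocals $\omega_1,\omega_2,\dots$ of the non-zero eigenvalues of $\bK$, ordered so that $|\omega_m|=1/s_m(\bK)$. On the basis of extensive computations he conjectured \cite[Section 1.6]{W2} that all eigenvalues are simple and that
\begin{gather}
|\omega_m|\sim c_0\,m(\log m)^{-3/2}\quad\text{for some }c_0\in(9.5,10.2),\label{W1}\\
\sum_{k\le m}\sgn\omega_k=O(m^\eta)\quad\text{for every }\eta>0,\label{W2}\\
\sum_{m=1}^\infty\frac1{\omega_m}=\int_0^1K(x,x)\,dx.\label{W3}
\end{gather}

\subsection{Main results}
Our principal result gives the order of the eigenvalues.

\begin{theorem}\label{thm.order}
For $n\ge2$,
$$
\lambda_n^+(\bK)\asymp\lambda_n^-(\bK)\asymp s_n(\bK)\asymp\frac{(\log n)^{5/4}}{n}.
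$$
In particular, $|\omega_m|\asymp m(\log m)^{-5/4}$, and \eqref{W1} is false for every value of $c_0$.
\end{theorem}

The two rates differ by the factor $(\log m)^{1/4}$. This stays between $1.4$ and $1.7$ for $50\le m\le768$, and the computations of \cite{W2} stop at $m=768$.

Theorem~\ref{thm.order} carries over to the matrices in Mertens' identity.

\begin{corollary}\label{cor.matrix}
There is $n_0$ such that, uniformly for $n_0\le n\le\sqrt N$,
$$
\lambda_n^\pm(Z_N)\asymp\lambda_n^\pm\bigl(\{\lfloor N^2/jk\rfloor\}_{j,k=1}^N\bigr)\asymp N\,\frac{(\log n)^{5/4}}n .
$$
\end{corollary}

The second theorem concerns the signs. Put $n_\pm(\eps;A)=\#\{n:\lambda_n^\pm(A)>\eps\}$.

\begin{theorem}\label{thm.sym}
{\rm (i)} For all $\eps>0$ and $0<\delta\le1/2$,
$$
n_\pm(\eps+\delta;\bK)\le n_\mp(\eps;\bK)+C(\log(1/\delta))^2 .
$$
{\rm (ii)} We have
$$
\sum_{n=1}^\infty\bigl(\lambda_n^+(\bK)-\lambda_n^-(\bK)\bigr)=\int_0^1K(x,x)\,dx=\zeta(\tfrac12)+\tfrac32 ,
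$$
and the series converges absolutely.
\end{theorem}

\begin{corollary}\label{cor.watt}
For all $\Lambda\ge2$ outside a set of finite Lebesgue measure,
$$
\sum_{|\omega_m|\le\Lambda}\sgn\omega_m=O(\log^2\Lambda),\qquad
\sum_{|\omega_m|\le\Lambda}\frac1{\omega_m}=\int_0^1K(x,x)\,dx+O\Bigl(\frac{\log^2\Lambda}\Lambda\Bigr).
$$
\end{corollary}

\begin{remark}
It follows that \eqref{W3} holds provided that its left hand side converges. We do not prove \eqref{W2} and \eqref{W3} in their literal form, because we cannot exclude large clusters of nearly equal singular values. We also leave open the simplicity of the eigenvalues and the existence of $\lim n(\log n)^{-5/4}s_n(\bK)$.
\end{remark}

\subsection{Integral Helson and Hankel operators}
After the substitution $x\mapsto1/x$, the operator $\bK$ becomes an integral Helson operator in the sense of Miheisi and Pushnitski \cite{MP}. Its kernel on $(1,\infty)^2$ is a function of the product of the variables. Such operators are equivalent to integral Hankel operators
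$$
\bH(\bb)f(x)=\int_0^\infty\bb(x+y)f(y)\,dy\quad\text{in }L^2(\R_+);
$$
for $\bK$ this was observed in \cite{W2}. Indeed, the unitary map $f\mapsto e^{-x/2}f(e^{-x})$ transforms $\bK$ into $\bH(\bb)$ with
\begin{equation}\label{b}
\bb(x)=e^{-x/2}\bigl(\tfrac12-\{e^x\}\bigr),
\end{equation}
where $\{\cdot\}$ is the fractional part. By \cite[Section 2.1]{T}, the Fourier transform of this function is
\begin{equation}\label{F}
F(t):=\int_0^\infty\bb(x)e^{-itx}dx=\frac1s\Bigl(\zeta(s)-\frac1{s-1}-\frac12\Bigr),\qquad s=\tfrac12+it,
\end{equation}
for $\operatorname{Im}t<1/2$. In particular,
\begin{equation}\label{Fz}
|sF(t)-\zeta(s)|\le3/2\quad\text{if }|\operatorname{Re}t|\ge1.
\end{equation}

\subsection{The strategy of the proof}
We start from the device behind the restriction theorem of \cite{MP}, see Lemma~3.4 there. A compactly supported Helson kernel is expanded in a Fourier series in the logarithmic variable. Every term gives an operator of rank one. The coefficients are samples of a function of exponential type, and so they are controlled by the Plancherel--P\'olya inequality. Expansions of this kind go back to the description of Schatten class Hankel operators, see \cite[Chapter 6]{P}.

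In \cite{MP} the device is applied to dyadic pieces of the kernel and yields Schatten norms. Here we apply it once, on an interval of length comparable to $L=\log(1/\eps)$, and keep track of the orthogonality of the rank one terms. This bounds the number of singular values above $\eps$. A sparse part of the same Fourier basis gives a bound in the other direction. Informally, the outcome is
$$
\#\{n:s_n(\bK)>\eps\}\approx L\cdot\meas\{t>1:|\zeta(\tfrac12+it)|>\eps t\}.
$$
We show that the measure on the right has order $\eps^{-1}L^{1/4}$, using the large deviation estimates of Arguin and Bailey \cite{AB1,AB2}. The exponent $1/4$ is the one in $\int_0^T|\zeta(\frac12+it)|dt\asymp T(\log T)^{1/4}$. The root mean square $(\log T)^{1/2}$ would give the exponent $3/2$ of \eqref{W1}.

\subsection{Further details and the structure of the paper}
Section~\ref{sec.count} relates the singular values of a general Hankel operator with an exponentially decaying kernel to the level sets of $F$. In Section~\ref{sec.sym} we separate positive and negative frequencies in the Fourier basis and prove Theorem~\ref{thm.sym}. Symmetry of the spectrum to leading order, for Hankel operators with oscillating kernels, is a phenomenon described by Pushnitski and Yafaev \cite{PY}. Our argument is different and gives a much smaller error. Section~\ref{sec.proof} supplies the information about $\zeta$ and completes the proof of Theorem~\ref{thm.order}.

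\subsection{Notation: counting functions}
We put $n(\eps;A)=\#\{k:s_k(A)>\eps\}$. For self-adjoint $A$ we also put $d(\eps;A)=n_+(\eps;A)-n_-(\eps;A)$. By Weyl's inequalities, for compact self-adjoint operators,
\begin{equation}\label{weyl}
n_\pm(\eps+\delta;A+D'+D'')\le n_\pm(\eps;A)+\rank D'\quad\text{if }\|D''\|\le\delta .
\end{equation}
The trace and Hilbert--Schmidt classes are denoted by $\Sch_1$ and $\Sch_2$. The letters $c,C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$. For small $\eps>0$ we always write $L=\log(1/\eps)$.

\subsection{Notation: truncated kernels}
Let $\bb$ be real and measurable, with
\begin{equation}\label{decay}
|\bb(x)|\le\tfrac12e^{-x/2},
\end{equation}
and let $F$ be defined by the integral in \eqref{F}. Then $|F|\le1$ in the closed lower half-plane. Also $\|\bH(\bb)\|_{\Sch_2}\le1/2$, so that
\begin{equation}\label{HS}
n(\eps;\bH(\bb))\le(2\eps)^{-2}.
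\end{equation}
For $X\ge1$ let $\bb_X=\bb\mathbf 1_{(0,X)}$, and let $F_X$ be its Fourier transform. The operator $\bH_X=\bH(\bb_X)$ acts in $L^2(0,X)$ and vanishes on the orthogonal complement. The norm of a Hankel operator is at most the $L^1$ norm of its kernel function. Hence, for real $t$,
\begin{equation}\label{tail}
\begin{gathered}
\|\bH(\bb)-\bH_X\|\le e^{-X/2},\qquad|F(t)-F_X(t)|\le e^{-X/2},\\
|F'(t)-F_X'(t)|\le(X+2)e^{-X/2}.
\end{gathered}
\end{equation}
Integrating first along the segments $x+y=\mathrm{const}$, we find
\begin{equation}\label{loew}
\int_0^X\!\!\int_0^X\bb_X(x+y)e^{-itx-it'y}dx\,dy=
\begin{cases}i\,\dfrac{F_X(t)-F_X(t')}{t-t'},&t\ne t',\\[2mm] iF_X'(t),&t=t'.\end{cases}
\end{equation}

\section{Singular values of $\bH(\bb)$ and level sets of $F$}\label{sec.count}

\subsection{Overview}
In this section $\bb$ is any real function satisfying \eqref{decay}. We set
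$$
I(\eps)=\int_{\{t\in\R:\,|F(t)|>\eps\}}|F(t)|^{1/2}dt .
$$

\begin{theorem}\label{thm.count}
For all sufficiently small $\eps>0$ the following hold.

{\rm (i)} $n(\eps;\bH(\bb))\le20\,L\,\eps^{-1/2}I(\eps/25)$.

{\rm (ii)} If $Q\ge1$ and $E=\{t\in\R:|F(t)|\le Q\eps,\ |F'(t)|\ge\eps L/4\}$, then
$$
n(\eps/40;\bH(\bb))\ge\frac{L\meas E}{200\,Q}.
$$
\end{theorem}

\subsection{Preliminary statements}

\begin{lemma}\label{lma.per}
For all $\eps>0$ and $X\ge1$,
$$
n(\eps;\bH_X)\le\#\{j\in\Z:|F_X(\pi j/X)|>\eps\}.
$$
\end{lemma}
\begin{proof}
Extend $\bb_X$ from $(0,2X)$ to a $2X$-periodic function $\bb^\sharp$. With the orthonormal basis $\varphi_j(x)=(2X)^{-1/2}e^{i\pi jx/X}$ of $L^2(0,2X)$, its Fourier series gives
$$
\bb^\sharp(x+y)=\sum_{j\in\Z}F_X(\pi j/X)\varphi_j(x)\varphi_j(y)\quad\text{in }L^2((0,2X)^2).
$$
Therefore the operator on $L^2(0,2X)$ with this kernel has the singular values $|F_X(\pi j/X)|$. Its compression to $L^2(0,X)$ is $\bH_X$, and compression does not increase singular values.
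\end{proof}

Let $P_y(t)=y/(\pi(t^2+y^2))$ be the Poisson kernel. If a function is analytic in a half-plane, and bounded and continuous in its closure, then the square root of its modulus is majorised by the Poisson integral of the boundary values. This gives a standard pointwise form of the Plancherel--P\'olya inequality.

\begin{lemma}\label{lma.PP}
On the real line, $|F_X|^{1/2}\le e^{1/2}P_{2/X}*|F_X|^{1/2}$.
\end{lemma}
\begin{proof}
The entire function $e^{iXz}F_X(z)$ is bounded for $\operatorname{Im}z\ge-1/X$. Hence
$$
|F_X|^{1/2}\le e^{1/2}P_{1/X}*|F_X(\cdot-i/X)|^{1/2}.
$$
Since $F_X$ is bounded in the lower half-plane, $|F_X(\cdot-i/X)|^{1/2}\le P_{1/X}*|F_X|^{1/2}$. It remains to use $P_{1/X}*P_{1/X}=P_{2/X}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.count}(i)}
Let $\eps<1/100$ and $X=4L$, so that $e^{-X/2}=\eps^2$. By \eqref{tail} and Lemma~\ref{lma.per}, we have $n(\eps;\bH(\bb))\le\#J$, where
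$$
J=\{j\in\Z:|F_X(\pi j/X)|>\eps/2\}.
$$
Put $g=|F|^{1/2}\mathbf 1_{\{|F|>\eps/25\}}$. By \eqref{tail}, $|F_X|^{1/2}\le g+\frac15\eps^{1/2}+\eps$. For $j\in J$, Lemma~\ref{lma.PP} now yields
$$
(P_{2/X}*g)(\pi j/X)\ge\Bigl(\frac\eps{2e}\Bigr)^{1/2}-\frac{\eps^{1/2}}5-\eps\ge\frac{\eps^{1/2}}{10}.
$$
For every $u\in\R$ we have
$$
\sum_{j\in\Z}P_{2/X}(\pi j/X-u)\le P_{2/X}(0)+X/\pi\le X/2.
$$
Summing over $j\in J$, we obtain $\#J\le5X\eps^{-1/2}\|g\|_{L^1}$, which is the required bound. \qed

\subsection{Proof of Theorem~\ref{thm.count}(ii)}
Again let $X=4L$. The set $E$ has finite measure because $F'\in L^2(\R)$; we may assume that this measure is positive. Put $R=\lceil120Q\rceil$ and $h=2\pi R/X$. Averaging over $\tau\in[0,h)$, we find $\tau$ such that the set $J=\{j\in\Z:t_j:=\tau+hj\in E\}$ is finite and
$$
\#J\ge\frac{\meas E}h\ge\frac{L\meas E}{200\,Q}.
$$
The functions $u_j(x)=X^{-1/2}e^{-it_jx}$ are orthonormal in $L^2(0,X)$, and so are their complex conjugates. Hence the singular values of the matrix $G=\{(\bH_Xu_k,\overline{u_j})\}_{j,k\in J}$ do not exceed those of $\bH_X$. By \eqref{loew},
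$$
G_{jj}=\frac{iF_X'(t_j)}X,\qquad G_{jk}=\frac i{2\pi R}\,\frac{F_X(t_j)-F_X(t_k)}{j-k}\quad(j\ne k).
$$
For small $\eps$ and $j\in J$, \eqref{tail} gives $|G_{jj}|\ge\eps/20$ and $|F_X(t_j)|\le2Q\eps$.

The off-diagonal part of $G$ equals $i/(2\pi R)$ times the commutator of $\operatorname{diag}(F_X(t_j))$ with the matrix $\{1/(j-k)\}_{j\ne k}$. The latter has norm at most $\pi$, by Hilbert's inequality. So the off-diagonal part has norm at most $2Q\eps/R\le\eps/60$, and all singular values of $G$ are at least $\eps/30$. Thus $s_{\#J}(\bH(\bb))\ge\eps/30-\eps^2>\eps/40$. \qed

\section{The spectrum of $\bK$ is symmetric up to error term}\label{sec.sym}

\subsection{Overview}
From now on $\bb$ is given by \eqref{b}, and we identify $\bK$ with $\bH(\bb)$. We deduce Theorem~\ref{thm.sym} from the following decomposition.

\begin{theorem}\label{thm.split}
For every $X\ge1$ and every integer $N\ge1$, one can write $\bH_X=B+D'+D''$ with compact self-adjoint terms, where $B$ is unitarily equivalent to $-B$ and
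$$
\rank D'\le4N^2,\qquad\|D''\|_{\Sch_1}\le CX^{1/2}2^{-N/2},\qquad\Tr(D'+D'')=\frac12\int_0^X\bb(x)\,dx .
$$
\end{theorem}

\subsection{Proof of Theorem~\ref{thm.split}}
1) We first check that, uniformly in $X$,
\begin{equation}\label{Fdecay}
|F_X(t)|\le C|t|^{-1/2}.
\end{equation}
We may assume that $|t|\ge1$; put $Y=\log|t|$. The range $x>Y$ contributes at most $e^{-Y/2}$ to $F_X(t)$. The function $\bb$ has jumps of size $n^{-1/2}$ at the points $\log n$, and $|\bb'(x)|\le2e^{x/2}$ between them. So $\bb_X\mathbf 1_{(0,Y)}$ has total variation $O(e^{Y/2})$ on $\R$, and its Fourier transform is $O(e^{Y/2}/|t|)$. This proves \eqref{Fdecay}.

2) Consider the orthonormal basis
$$
e_j(x)=X^{-1/2}e^{it_jx},\qquad t_j=\pi(2j+1)/X,\quad j\in\Z,
$$
of $L^2(0,X)$, and split it into the parts $j\ge0$ and $j<0$. Let $B$ be the off-diagonal part, and $D$ the diagonal part, of the resulting $2\times2$ block matrix of $\bH_X$. Conjugation by $\operatorname{diag}(I,-I)$ changes the sign of $B$.

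Since $\overline{e_j}=e_{-1-j}$ and $\bb$ is real, $D=G\oplus\overline G$, where $G=\{(\bH_Xe_k,e_j)\}_{j,k\ge0}$. By \eqref{loew} and the relation $F_X(-t)=\overline{F_X(t)}$,
$$
G=W+W^*,\qquad W_{jk}=\frac i{2\pi}\,\frac{F_X(t_j)}{j+k+1}.
$$

3) We use the familiar separable expansion of the Hilbert matrix. Fix an integer $\nu\ge0$, put $a=3\cdot2^{\nu-1}$, and consider the rows with $2^\nu\le j+1<2^{\nu+1}$. There $|a-j-1|\le(a+k)/3$ and
$$
\frac1{j+k+1}=\sum_{m=0}^\infty\frac{(a-j-1)^m}{(a+k)^{m+1}}.
$$
The $m$'th term is a matrix of rank at most one. Its Hilbert--Schmidt norm is at most
$$
3^{-m}\Bigl(2^\nu\sum_{k\ge0}(a+k)^{-2}\Bigr)^{1/2}\le3^{-m}.
$$
On these rows $t_j\ge2^\nu/X$. By \eqref{Fdecay}, it follows that
$$
W=\sum_{\nu,m\ge0}W_{\nu,m},\qquad\rank W_{\nu,m}\le1,\qquad\|W_{\nu,m}\|_{\Sch_1}\le CX^{1/2}2^{-\nu/2}3^{-m}.
$$
Let $D'$ be the part of $D$ produced by the terms with $\nu,m<N$, and let $D''=D-D'$. These operators satisfy the stated bounds.

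4) The diagonal entries of $G$ are
$$
G_{jj}=-\frac{\operatorname{Im}F_X(t_j)}{\pi(2j+1)}=\frac1\pi\int_0^X\bb(x)\,\frac{\sin((2j+1)\pi x/X)}{2j+1}\,dx .
$$
The series $\sum_{j\ge0}\sin((2j+1)\theta)/(2j+1)$ converges boundedly to $\pi/4$ on $(0,\pi)$. Hence $\Tr D=2\Tr G=\frac12\int_0^X\bb$. \qed

\subsection{Proof of Theorem~\ref{thm.sym}(i)}
Take $X=2\log(4/\delta)$, and choose $N\le C\log(1/\delta)$ so that $\|D''\|\le\delta/4$. By \eqref{tail}, $\|\bK-B-D'\|\le\delta/2$. Using \eqref{weyl} twice, we get
\begin{align*}
n_\pm(\eps+\delta;\bK)&\le n_\pm(\eps+\tfrac\delta2;B)+4N^2\\
&=n_\mp(\eps+\tfrac\delta2;B)+4N^2\le n_\mp(\eps;\bK)+8N^2,
\end{align*}
as required. \qed

\subsection{The trace formula}
We need the basic properties of Krein's spectral shift function \cite[Section 8.2]{Y}, in the case of compact operators. If $A$ and $D$ are compact and self-adjoint and $D\in\Sch_1$, then $\xi(v)=d(v;A+D)-d(v;A)$ satisfies
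\begin{equation}\label{krein}
\int_0^\infty|\xi(v)|\,dv\le\|D\|_{\Sch_1},\qquad\int_0^\infty\xi(v)\,dv=\Tr D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.sym}(ii)]
Let $0<\eps\le1/2$ and $\delta=\eps^4$. We omit $\bK$ from the notation for the counting functions.

1) By \eqref{F},
$$
\int_0^1K(x,x)\,dx=\int_0^\infty\bb(2x)\,dx=\tfrac12F(0)=\zeta(\tfrac12)+\tfrac32 .
$$
Apply Theorem~\ref{thm.split} with $X=8L$ and $N=\lceil4L\rceil$. Then $e^{-X/2}=\delta$ and $\|D''\|_{\Sch_1}\le C\eps$. We have $d(v;B)=0$, and so $|d(v;B+D')|\le8N^2$ by \eqref{weyl}. Now \eqref{krein} gives
$$
\int_0^\infty d(v;\bH_X)\,dv=\tfrac12F(0)+O(\delta),\qquad\int_0^\eps|d(v;\bH_X)|\,dv\le8N^2\eps+C\eps .
$$
For $v\ge\eps$, both $n_\pm(v;\bH_X)$ and $n_\pm(v)$ lie between $n_\pm(v+\delta)$ and $n_\pm(v-\delta)$. Hence, by \eqref{HS},
$$
\int_\eps^\infty|d(v;\bH_X)-d(v)|\,dv\le\int_{\eps-\delta}^{\eps+\delta}n(v)\,dv\le2\eps^2 .
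$$
Altogether,
\begin{equation}\label{trace}
\int_\eps^\infty d(v)\,dv=\tfrac12F(0)+O(\eps L^2).
\end{equation}

2) Part (i) of the theorem implies
\begin{equation}\label{dbound}
|d(v)|\le n(v)-n(v+\delta)+CL^2,\qquad v>0 .
\end{equation}
Therefore $\int_\eps^{2\eps}|d(v)|dv\le\delta\,n(\eps)+C\eps L^2\le C\eps L^2$. Summing over dyadic $\eps$, we see that $d\in L^1(\R_+)$. Finally,
$$
d(v)=\sum_n\bigl(\mathbf 1_{\{v<\lambda_n^+\}}-\mathbf 1_{\{v<\lambda_n^-\}}\bigr),
$$
and for fixed $v$ all non-zero terms of this sum have the same sign. So $\sum_n|\lambda_n^+-\lambda_n^-|=\|d\|_{L^1}<\infty$ and $\sum_n(\lambda_n^+-\lambda_n^-)=\int_0^\infty d(v)\,dv$. It remains to let $\eps\to0$ in \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.watt}]
Exclude those $\Lambda\ge2$ for which $|\Lambda-|\omega_m||<\Lambda^{-2}$ for some $m$. For such $\Lambda$ we have $\Lambda^{-2}\le4\omega_m^{-2}$, so the excluded set has measure at most $8\sum_m\omega_m^{-2}<\infty$.

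For any other $\Lambda$ put $\eps=1/\Lambda$. Then $[\eps,\eps+\eps^4]$ contains no singular value of $\bK$, and \eqref{dbound} gives $d(\eps)=O(L^2)$. The two sums in the corollary equal $d(\eps)$ and $\eps\,d(\eps)+\int_\eps^\infty d(v)\,dv$, respectively. Now use \eqref{trace}.
\end{proof}

\section{Proof of Theorem~\ref{thm.order}}\label{sec.proof}

\subsection{Preliminaries}
We quote three facts about the zeta function, all of them unconditional. The first two are classical, see \cite[Theorem 7.3 and Section 4.17]{T}. For $T\ge2$,
\begin{equation}\label{meansq}
\int_T^{2T}|\zeta(\tfrac12+it)|^2dt\le CT\log T .
\end{equation}
Next, there are smooth real functions $Z$ and $\theta$ such that
\begin{equation}\label{hardy}
\zeta(\tfrac12+it)=e^{-i\theta(t)}Z(t),\qquad\theta'(t)=\tfrac12\log t+O(1)\quad(t\ge1).
\end{equation}
The third fact is due to Arguin and Bailey. Put
$$
\Phi(T,V)=\frac T{\sqrt{\log\log T}}\exp\Bigl(-\frac{V^2}{\log\log T}\Bigr).
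$$

\begin{theorem}\label{thm.AB}\cite{AB1,AB2}
Let $0<\alpha<2$. There are positive constants $C_\alpha$, $c_\alpha$, $\delta_\alpha$ such that, if $V=V(T)\sim\alpha\log\log T$, then for all large $T$,
\begin{align}
\meas\{t\in[T,2T]:|\zeta(\tfrac12+it)|>e^V\}&\le C_\alpha\Phi(T,V),\label{ABup}\\
\meas\{t\in[T,2T]:|\zeta(\tfrac12+\tfrac{\delta_\alpha}{\log T}+it)|>e^V\}&\ge c_\alpha\Phi(T,V).\label{ABlow}
\end{align}
\end{theorem}

In \cite{AB2} these bounds are written with a Gaussian tail integral, which is comparable to $\Phi(T,V)/T$. A version of \eqref{ABlow} on the critical line is given in \cite{AC}; we shall not need it.

The bound \eqref{ABup} holds with one constant for all large $T$ and all $V$ with $V/\log\log T\in[1/6,5/6]$. Otherwise we could choose a sequence of counterexamples along which this ratio converges, contradicting the theorem. In the same way, \eqref{ABlow} with $\alpha=1/2$ is uniform for $|V-\frac12\log\log T|\le2\sqrt{\log\log T}$.

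\subsection{The level sets of $F$}
For small $\eps$ we write
$$
\ell=\log L,\qquad T_\nu=2^\nu\eps^{-1}L^{1/5}\quad(\nu=0,1,2,\dots).
$$
Suppose that $V=\log(\kappa\eps T)$, with $\kappa\in\{\frac12,4\}$, and that $0\le V\le\ell$. Then $\log\log T=\ell+O(\ell/L)$. Since $V-V^2/\ell=\ell/4-(V-\ell/2)^2/\ell$, we obtain
\begin{equation}\label{saddle}
\Phi(T,V)\asymp\frac{L^{1/4}}\eps\cdot\frac1{\sqrt\ell}\exp\Bigl(-\frac{(V-\ell/2)^2}\ell\Bigr).
\end{equation}

\begin{lemma}\label{lma.I}
For small $\eps>0$, we have $I(\eps)\asymp\eps^{-1/2}L^{1/4}$.
\end{lemma}
\begin{proof}
1) \emph{Upper bound.} Let $m(\eps)=\meas\{t\in\R:|F(t)|>\eps\}$. As $|F|$ is even, it suffices to consider $t>0$. The interval $[0,T_0]$ has length $\eps^{-1}L^{1/5}$.

If $t\in[T_\nu,2T_\nu]$ and $|F(t)|>\eps$, then \eqref{Fz} gives $|\zeta(\frac12+it)|>e^{V_\nu}$, where
$$
V_\nu=\log(\eps T_\nu/2)=\ell/5+(\nu-1)\log2 .
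$$
By \eqref{ABup} and \eqref{saddle}, the intervals with $V_\nu\le4\ell/5$ contribute to $m(\eps)$ at most
$$
C\,\frac{L^{1/4}}\eps\sum_\nu\frac1{\sqrt\ell}\exp\Bigl(-\frac{(V_\nu-\ell/2)^2}\ell\Bigr)\le C\,\frac{L^{1/4}}\eps .
$$
For the remaining intervals, $T_\nu>\eps^{-1}L^{4/5}$. By \eqref{meansq} and Chebyshev's inequality, they contribute at most
$$
C\sum_{T_\nu>\eps^{-1}L^{4/5}}\frac{\log T_\nu}{\eps^2T_\nu}\le C\,\frac{L^{1/5}}\eps .
$$
Since $m$ is non-increasing, we conclude that $m(v)\le Cv^{-1}(\log(2/v))^{1/4}$ for all $0<v<1$. As $|F|\le1$, it follows that
$$
I(\eps)=\eps^{1/2}m(\eps)+\frac12\int_\eps^1m(v)v^{-1/2}dv\le C\eps^{-1/2}L^{1/4}.
$$

2) \emph{Lower bound.} Put $F^*(t)=\sup_{y>0}|F(t-iy)|$ and $V_\nu'=\log(4\eps T_\nu)$. There are at least $\sqrt\ell$ indices $\nu$ with $|V_\nu'-\ell/2|\le\sqrt\ell$.

Fix such an index. If $t\in[T_\nu,2T_\nu]$ and $|\zeta(\sigma+it)|>e^{V'_\nu}$ for some $\sigma\in(\frac12,1)$, then by \eqref{Fz},
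$$
F^*(t)\ge\frac{4\eps T_\nu-3/2}{2T_\nu+1}>\eps .
$$
By \eqref{ABlow} and \eqref{saddle}, these points $t$ form a set of measure at least $c\eps^{-1}L^{1/4}\ell^{-1/2}$. Summing over $\nu$, we get
$$
\meas\{F^*>\eps\}\ge c\eps^{-1}L^{1/4}.
$$

On the other hand, let $g=|F|^{1/2}\mathbf 1_{\{|F|>\eps/4\}}$. By the Poisson majorisation,
$$
(F^*)^{1/2}\le\tfrac12\eps^{1/2}+\sup_{y>0}P_y*g .
$$
The weak type $(1,1)$ maximal inequality yields $\meas\{F^*>\eps\}\le C\eps^{-1/2}I(\eps/4)$. Comparing the two estimates and replacing $\eps$ by $4\eps$, we obtain the lower bound.
\end{proof}

\begin{lemma}\label{lma.der}
If $\eps$ is small, $t\ge T_0$ and $|F(t)|>\eps$, then $|F'(t)|\ge\eps L/4$.
\end{lemma}
\begin{proof}
Let $s=\frac12+it$. By \eqref{hardy},
$$
|\zeta'(s)|=|Z'(t)-i\theta'(t)Z(t)|\ge\theta'(t)|\zeta(s)|\ge(L/2-C)|\zeta(s)| .
$$
Since $|sF(t)|\ge L^{1/5}$, \eqref{Fz} gives $|\zeta(s)|\ge\frac34|sF(t)|$. Differentiating the expression for $sF(t)$ given by \eqref{F}, we find
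$$
|sF'(t)|\ge|\zeta'(s)|-|F(t)|-|s-1|^{-2}\ge\tfrac34(L/2-C)|sF(t)|-2\ge\tfrac14L|sF(t)|,
$$
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.order}}
1) Theorem~\ref{thm.count}(i) and Lemma~\ref{lma.I} give $n(\eps;\bK)\le C\eps^{-1}L^{5/4}$.

2) By Lemma~\ref{lma.I}, we can fix an absolute constant $Q$ so large that $I(Q\eps)\le\frac12I(\eps)$ for all small $\eps$. Then
$$
\meas\{t\in\R:\eps<|F(t)|\le Q\eps\}\ge\frac{I(\eps)-I(Q\eps)}{(Q\eps)^{1/2}}\ge c\,\frac{L^{1/4}}\eps .
$$
This set is symmetric about the origin, and $T_0=o(\eps^{-1}L^{1/4})$. So its intersection with $[T_0,\infty)$ satisfies the same lower bound, with a smaller $c$. By Lemma~\ref{lma.der}, the intersection lies in the set $E$ of Theorem~\ref{thm.count}(ii). Hence $n(\eps/40;\bK)\ge c\eps^{-1}L^{5/4}$, and so
$$
n(\eps;\bK)\asymp\eps^{-1}L^{5/4},\qquad\eps\to0 .
$$

3) Theorem~\ref{thm.sym}(i) with $\delta=\eps$ gives
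$$
n(2\eps;\bK)-CL^2\le2n_\pm(\eps;\bK)\le2n(\eps;\bK).
$$
Thus $n_\pm(\eps;\bK)\asymp\eps^{-1}L^{5/4}$ as well. If $\eps=Mn^{-1}(\log n)^{5/4}$ with a fixed $M>0$, then $\eps^{-1}L^{5/4}\sim n/M$ as $n\to\infty$. Taking $M$ large and then small, we obtain the required bounds for all large $n$. They extend to all $n\ge2$ after a change of the constants. \qed

\subsection{Proof of Corollary~\ref{cor.matrix}}
Write $x'=\lceil Nx\rceil/N$, and let $\bK_N$ be the operator on $L^2(0,1)$ with the kernel $K_N(x,y)=K(x',y')$. Its non-zero eigenvalues are those of $Z_N/N$. We claim that
\begin{equation}\label{disc}
\|\bK-\bK_N\|_{\Sch_2}^2\le CN^{-1/2}.
\end{equation}
By symmetry, it suffices to integrate over $x\le y$. Put $w=1/(xy)$. Then
$$
0\le w-\frac1{x'y'}\le w\Bigl(\frac1{Nx}+\frac1{Ny}\Bigr)\le\rho,\qquad\rho:=\frac{2w^2y}N .
$$
We always have $|K-K_N|\le1$, and $|K-K_N|\le\rho$ unless $\{w\}<\rho$. For fixed $y$ we have $|dx|=dw/(w^2y)$, and $\rho\le8k^2y/N$ for $w\in[k,k+1)$. Therefore
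$$
\int_0^y|K-K_N|^2dx\le\sum_{k=1}^\infty\frac2{k^2y}\min\Bigl(1,\frac{8k^2y}N\Bigr)\le\frac C{\sqrt{Ny}} .
$$
Integration in $y$ gives \eqref{disc}.

It follows that $s_n(\bK-\bK_N)\le CN^{-1/4}n^{-1/2}\le C/n$ for $n\le\sqrt N$. By Weyl's inequalities, in this range
$$
\lambda_{2n}^\pm(\bK)-C/n\le\lambda_n^\pm(\bK_N)\le\lambda_{\lceil n/2\rceil}^\pm(\bK)+C/n .
$$
Since $1/n=o(n^{-1}(\log n)^{5/4})$, Theorem~\ref{thm.order} proves the statement for $Z_N$. The same argument applies to $\{\lfloor N^2/jk\rfloor\}$, because adding a matrix of rank two changes the indices in these inequalities by at most two. \qed

\end{document}
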